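\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
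\newcommand{\fP}{\mathfrak{P}}
\newcommand{\We}{\widetilde{W}}
\newcommand{\Wa}{W^{\mathrm{aff}}}
\newcommand{\Sa}{S^{\mathrm{aff}}}
\newcommand{\md}{\text{-mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\SBim}{SBim}
\DeclareMathOperator{\Spec}{Spec}

\title{Classification of All $G$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that categories with an action of a split reductive group correspond to categories with an action of the ungraded Soergel bimodules of its extended affine Weyl group. This removes the nondegeneracy hypothesis from a theorem of Gannon. We use this description to:
\begin{enumerate}
\item prove that the root datum is a complete invariant, in that two split reductive groups with equivalent 2-categories of categorical representations are isomorphic, and
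\item cut out the nondegenerate categories by one explicit complex for each simple root, and glue arbitrary $G$-categories from 2-representations of finite Weyl groups.
\end{enumerate}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main Results}
Let $G$ be a split connected reductive group over a field $k$ of characteristic zero, with Borel subgroup $B=TN$, Weyl group $W$ and character lattice $\Lambda$. A \emph{$G$-category} is a DG category with an action of the convolution category $\cD(G)$. The group $\We:=\Lambda\rtimes W$ acts on $\ft^*=\Spec R$, where $R:=\operatorname{Sym}\ft$. Gannon \cite[Theorem 1.2]{Gan} constructed an equivalence
\[G\md_{\mathrm{nondeg}}\simeq \IndCoh(\Gamma)\md,\]
where $\Gamma$ is an ind-scheme assembled from the graphs of the elements of $\We$. For simply connected $G$, nondegeneracy of $\cC$ means that $\cC^{[P_\alpha,P_\alpha]}=0$ for the parabolic $P_\alpha$ of each simple root $\alpha$. This excludes such basic examples as $\mathrm{Vect}$, $\cD(G/B)$, $\cD(G)$ and $\mathfrak g\md$. We give a classification with no hypothesis on $\cC$.

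For a positive root $\alpha$ and $n\in\Z$, the \emph{root reflection} $r=r_{\alpha,n}\in\We$ is the map $\lambda\mapsto\lambda-h_r(\lambda)\alpha$, where $h_r:=\alpha^\vee+n$. Root reflections generate the affine Weyl group $\Wa$. Let $\Sa$ be the set of reflections in the faces of the fundamental alcove, and let $\Omega\subset \We$ be the stabilizer of that alcove, so that $\We=\Wa\rtimes\Omega$. Write $R_w$ for the $R$-bimodule of functions on the graph $\{(w\lambda,\lambda)\}$.

\begin{Definition}
The category $\SBim$ is the full subcategory of ordinary, ungraded $R$-bimodules obtained from
\[B_s:=R\otimes_{R^s}R\quad(s\in\Sa)\qquad\text{and}\qquad R_\omega\quad(\omega\in\Omega)\]
by tensor products, finite direct sums and direct summands. We write $\SBim\md$ for the 2-category of DG categories with a $k$-linear, homotopy coherent action of $\SBim$, or equivalently of $\Ind K^b(\SBim)$.
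\end{Definition}

This definition uses only the root datum. Our main result is the following.

\begin{Theorem}\label{main}
For every split connected reductive group $G$, there is an equivalence of 2-categories
\[G\md\simeq\SBim\md.\]
It sends $\cC$ to the category $\cC^{N,(T,w)}$ of weak $T$-invariants in $\cC^N$.
\end{Theorem}

The action of $\We$ on $\ft^*$ does not determine $G$. For instance, it is the same for $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n+1}$. One may therefore ask whether less than the root datum would suffice to classify $G$-categories. Our second result shows that it would not.

\begin{Theorem}\label{converse}
Let $G$ and $G'$ be split connected reductive groups over $k$. If there is an equivalence $G\md\simeq G'\md$ which is linear over DG categories, that is, if $\cD(G)$ and $\cD(G')$ are Morita equivalent, then $G\cong G'$.
\end{Theorem}

\subsection{Motivation and Survey of Known Results}
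The description of Hecke categories by bimodules originates with Soergel \cite{Soe}. When the monodromy, or central character, is confined to a point or its formal neighborhood, such descriptions are known in great generality \cite{BY,LY,DLYZ,Vu}. For Betti sheaves the monodromy may vary over the whole dual torus \cite{Tay,EE}, and for a reductive group the answer involves only its finite Weyl group. For $\cD$-modules the parameter varies over $\ft^*$, and infinitely many hyperplanes must be treated at once. Moreover, the $*$-extensions of the universal sheaves on Bruhat cells are no longer compact.

The closest results to Theorem \ref{main}, apart from Gannon's, are the following two.
\begin{itemize}
\item Bezrukavnikov and Finkelberg \cite{BF} proved that Kostant--Whittaker reduction is fully faithful on free Harish-Chandra bimodules, and identified the image using the affine Grassmannian. Since $G$-categories are modules over Harish-Chandra bimodules \cite{Ber}, this provides a spherical relative of Theorem \ref{main}, and it is the main reason to expect the theorem.
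\item Dodd \cite{Dod} described weakly equivariant asymptotic $\cD$-modules on the flag variety by antispherical affine Soergel bimodules. In \cite[\S1.6]{Dod} he announced a graded two-sided version, which is an asymptotic analogue of Theorem \ref{monoidal} below. We are not aware that its proof has appeared.
\end{itemize}
Our proofs use neither result. A completed analogue in positive characteristic is studied in \cite{BR22}. The idea of an affine braid group action, governed by paths in a complexified hyperplane arrangement, is taken from \cite{BR12,BM}. We know of no earlier form of Theorem \ref{converse}.

\subsection{A Universal $G$-Category}
Put $\cH:=\cD(N\backslash G/N)^{T\times T,w}$. Ben-Zvi, Gunningham and Orem \cite[Theorem 1.2]{BZGO} proved that $\cC\mapsto\cC^{N,(T,w)}$ is an equivalence $G\md\simeq\cH\md$. Theorem \ref{main} is therefore a consequence of the next statement, which removes nondegeneracy from the first equivalence of \cite[Theorem 1.14]{Gan}.

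\begin{Theorem}\label{monoidal}
There is a monoidal equivalence $\cH\simeq\Ind K^b(\SBim)$. Under it, the action of $\cH$ on Whittaker $\cD$-modules becomes the tautological action of bimodules on $R\md$.
\end{Theorem}

\subsection{The Nondegenerate Locus}
For each simple reflection $s$ there is an exact complex of bimodules
\[K_s:=\Big(R\xrightarrow{\,h_s\otimes1+1\otimes h_s\,}B_s\xrightarrow{\,h_s\otimes1-1\otimes h_s\,}B_s\xrightarrow{\ \mathrm{mult}\ }R\Big).\]
It vanishes as a complex of sheaves on $\Gamma$, but not in $K^b(\SBim)$. These complexes account for the difference between the two classifications.

\begin{Proposition}\label{nondeg}
Let $G$ be simply connected. A $G$-category is nondegenerate if and only if $K_s$ acts by zero on the corresponding $\SBim$-module for every simple reflection $s\in W$.
\end{Proposition}

\subsection{Reduction to Finite Weyl Groups}
For $J\subset\Sa$ generating a finite group $W_J$, let $\SBim_J\subset\SBim$ be the subcategory generated by the $B_s$ with $s\in J$. Theorem \ref{monoidal} makes the colimit theorem of Tao and Travkin \cite{TT}, in the form given in \cite{LNVY}, applicable to $G$ itself.

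\begin{Corollary}\label{finite}
There is an equivalence $G\md\simeq\big(\lim_J\SBim_J\md\big)^{\Omega}$, where the limit is taken along restriction functors and the superscript denotes homotopy fixed points.
\end{Corollary}

For example, a $\mathrm{PGL}_2$-category amounts to a $k[x]$-linear category whose linear structure is extended in two ways to an action of Soergel bimodules of type $A_1$, one for $x\mapsto -x$ and one for $x\mapsto 2-x$. No compatibility between the two extensions is required.

\subsection{Outline of Paper}
Section \ref{prelim} recalls the structure of $\cH$ and carries out a computation for $\mathrm{SL}_2$. In Section \ref{braids} we attach invertible objects of $\cH$ to paths and prove the key vanishing statement, Proposition \ref{vanishing}. Theorem \ref{monoidal} is deduced in Section \ref{proofmain}. Proposition \ref{nondeg} and Corollary \ref{finite} are proved in Section \ref{consequences}, and Theorem \ref{converse} in Section \ref{proofconverse}.

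\section{Preliminaries}\label{prelim}

\subsection{Conventions}\label{conventions}
DG categories are presentable and $k$-linear, and functors between them are continuous, as in \cite{GR}. The symbol $\Hom$ denotes the complex of morphisms. A subcategory of a DG category is \emph{generated} by some objects if it is their closure under shifts and colimits. We write $\bar w\in W$ for the linear part of $w\in\We$, and $\ell$ for the length function on $\We$. The action of $\We$ on $\ft^*$ is faithful and has finite stabilizers.

Suppose a monoidal DG category $\cA$ is generated by a full additive monoidal subcategory $\cS$ of compact objects whose $\Hom$ complexes lie in degree zero. Then $\cS$ is an ordinary monoidal category, and $\cA\simeq\Ind K^b(\cS)$ monoidally. Indeed, both sides are the category of DG modules over $\cS$ with Day convolution \cite[\S4.8.1]{Lur}.

\subsection{Reminder on the Hecke Category}
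Objects of $\cH$ are $N$-equivariant $\cD$-modules on $G/N$ which are weakly equivariant for both actions of $T$. We normalize the $t$-structure so that the unit $\one$ lies in the heart. We use the following standard facts.
\begin{itemize}
\item[(H1)] The objects supported on a standard parabolic form a full monoidal subcategory, equivalent to the category $\cH_L$ of its Levi subgroup. In particular $\cH\supset\cH_T=\bigoplus_{\Lambda}R\md$. We identify $R\md$ with the summand containing $\one$. Its inclusion has the continuous, $R$-linear right adjoint $\Hom(\one,-)$. The left and right actions of $R=\End(\one)$ on an object are, up to sign and translation, the monodromy operators of its two weakly equivariant structures.
\item[(H2)] The category attached to a Bruhat cell is a direct sum of copies of $R\md$, indexed by those $w\in\We$ whose linear part labels the cell. On the copy indexed by $w$, the two actions of $R$ are related as they are on $R_w$. Let $\nabla_w$ be the $*$-extension of the free module of rank one in this copy. The $\nabla_w$ generate $\cH$, and $\Hom(\one,\nabla_w)=0$ for $w\ne1$. We have $\nabla_v\star\nabla_w\cong\nabla_{vw}$ when the lengths of $\bar v$ and $\bar w$ add. For $\mu\in\Lambda$, convolution with $\nabla_\mu$ twists the equivariant structure by a character.
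\item[(H3)] The compact objects are the coherent ones. They are closed under convolution, which is composed of an exterior product, a Koszul complex for $\ft$, and a pushforward with proper fiber $G/B$.
\item[(H4)] Restriction to the open cell identifies the Whittaker category $\cD(N^-_\psi\backslash G/N)^{T,w}$ with $\cD(T)^{T,w}=R\md$, compatibly with $\cH_T$ \cite[Proposition 1.8]{Gan}. The right action of $\cH$ on it gives a monoidal functor $\V$ from $\cH$ to the derived category of $R$-bimodules. It restricts to the diagonal embedding on $R\md$, and $\V(\nabla_\mu)\cong R_\mu$ for $\mu\in\Lambda$.
\end{itemize}

\subsection{Field-Valued Points}
A \emph{point} $\lambda$ means an element of $\ft^*(K)$ for some field $K\supset k$. When discussing it we extend scalars to $K$, and write $k_\lambda\in R\md\subset\cH$ for its skyscraper. An object $\cF$ has \emph{type} $w\in\We$ if $k_\lambda\star\cF\cong\cF\star k_{w^{-1}\lambda}$ for all points $\lambda$. Types multiply under convolution, and $\nabla_w$ has type $w$.

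\begin{Lemma}\label{local}
Let $\cF\in\cH$.
\begin{enumerate}
\item If $k_\lambda\star\cF=0$ for all points $\lambda$, then $\cF=0$.
\item If $\cF$ has type $w$ and $\Hom(\one,k_\lambda\star\cF)=0$ for all points fixed by $w$, then $\Hom(\one,\cF)=0$.
\item If $\cF$ is compact and $k_\lambda\star\cF\cong k_\lambda$ for all points $\lambda$, then $\cF\cong\one$. Hence an invertible object $\cE$ is determined up to isomorphism by the objects $k_\lambda\star\cE$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The derived category of a noetherian ring is generated by its residue fields \cite{Nee}. This gives (1).

Put $M:=\Hom(\one,\cF)$, so that $\Hom(\one,k_\lambda\star\cF)=k_\lambda\otimes_RM$. The left and right actions of $R$ on the cohomology of this complex agree. If $\cF$ has type $w$, they are given by $\lambda$ and $w^{-1}\lambda$, so the complex vanishes when $w\lambda\neq\lambda$. Under the hypotheses of (2), all fibers of $M$ therefore vanish, and $M=0$.

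In (3), the counit $M\to\cF$ becomes an isomorphism after convolution with each $k_\lambda$, so it is an isomorphism. Then $M$ is perfect, with fibers of dimension one in degree zero. It is a line bundle on an affine space, hence trivial. The last assertion follows on taking $\cF=\cE'\star\cE^{-1}$.
\end{proof}

\subsection{Computations in Rank One}
The object $\cW_r$ below is the rank one case of the universal Weyl sheaf of \cite{BZN}.

\begin{Proposition}\label{rankone}
Let $r=r_{\alpha,n}$ with $\alpha$ simple. There are triangles of compact objects supported on $P_\alpha$,
\[\one\xrightarrow{\eta}\cW_r\to\cI_r,\qquad \cI'_r\to\cW_r\xrightarrow{\epsilon}\one,\]
with $\epsilon\eta=h_r$ and with the following properties.
\begin{enumerate}
\item The objects $\cI_r$ and $\cI_r'$ have type $r$ and agree with $\nabla_r$ on the open cell of $P_\alpha$. For a point $\lambda$ with $h_r(\lambda)=c$, their specializations are extended from that cell as follows:
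\[\begin{array}{c|cc}
&\text{$*$-extension if}&\text{$!$-extension if}\\ \hline
k_\lambda\star\cI_r& c\notin\Z_{<0}&c\notin\Z_{\ge0}\\
k_\lambda\star\cI'_r& c\notin\Z_{\le0}&c\notin\Z_{>0}.
\end{array}\]
\item The objects $\cI_r$ and $\cI_r'$ are mutually inverse.
\item The object $\cW_r$ is its own left and right dual, and $\cI_r\star\cW_r\cong\cW_r\cong\cW_r\star\cI_r$.
\item We have $\V(\cI_r)\cong R_r$ and $\V(\cW_r)\cong R\otimes_{R^r}R$. The maps $\V(\epsilon)$ and $\V(\eta)$ become multiplication and $\frac12(h_r\otimes1+1\otimes h_r)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We first prove (1)--(3) for $G=\mathrm{SL}_2$. Here $G/N=\mathbb A^2\setminus0$ has coordinates $x,y$, the group $N$ acts by the vector field $y\partial_x$, and the closed cell is $y=0$. Write $D$ for the sheaf of differential operators. The unit is $D/Dy$. We fix the sign of the identification $\End(\one)=R$, for all groups at once, so that right multiplication by $x\partial_x$ is $\alpha^\vee$ plus an integer. Conjugation by the $\nabla_\mu$ shifts $\alpha^\vee$ by arbitrary integers. It is therefore enough to treat the reflection with $h_r=x\partial_x$.

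Let $\cW:=D/Dy\partial_x$, with the equivariant structure for which the projection $\epsilon$ to $D/Dy$ is equivariant. Since $x$ is invertible on the support of $D/Dy$, we have exact sequences
\[0\to D/Dy\xrightarrow{\cdot x\partial_x}\cW\to D/D\partial_x\to0,\qquad
0\to D/D\partial_x\xrightarrow{\cdot y}\cW\to D/Dy\to0.\]
These define $\eta$, $\cI$ and $\cI'$. The two copies of $T$ act by the vector fields $x\partial_x\mp y\partial_y$, and both actions of $h_r$ must induce $x\partial_x$ on $D/Dy$. The left and right actions of $h_r$ on $\cW$ are therefore given by right multiplication by
\begin{equation}\label{actions}
x\partial_x-\partial_yy\qquad\text{and}\qquad x\partial_x+\partial_yy.
\end{equation}
These induce $\mp\partial_yy$ on $\cI$ and $\mp y\partial_y$ on $\cI'$. Thus both objects have type $r$, and
\[k_\lambda\star\cI=\mathcal O_x\boxtimes D_y/D_y(y\partial_y+c+1),\qquad
k_\lambda\star\cI'=\mathcal O_x\boxtimes D_y/D_y(y\partial_y+c).\]
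The module $D_y/D_y(y\partial_y-e)$ is the $*$-extension from $y\ne0$ if $e\notin\Z_{\ge0}$, and the $!$-extension if $e\notin\Z_{<0}$. This proves (1).

The object $k_\lambda\star\cI\star\cI'\cong\cI\star k_{r\lambda}\star\cI'$ is the convolution over $B$ of the twisted $B$-bi-equivariant modules $k_\lambda\star\cI$ and $k_{r\lambda}\star\cI'$. As $h_r(r\lambda)=-c$, the table shows that one of them is a $*$-extension and the other a $!$-extension. These are the kernels of mutually inverse intertwining functors (\cite{BB}; see also \cite[\S3]{LY}), so the convolution is $k_\lambda$. By (H3) and Lemma \ref{local}(3), $\cI\star\cI'\cong\one$. The same argument applies to $\cI'\star\cI$, which proves (2).

By (1) and Lemma \ref{local}(2), $\Hom(\one,\cI)=0$. Hence $\Hom(\one,\cW)=R\eta$ and
\[\Hom(\cI,\one)\cong\Hom(\one,\cI')\cong (R/h_r)[-1]=k[-1].\]
The second sequence does not split, since $h_r$ is not a unit. If the first one split, $\epsilon$ would vanish on the summand $\cI$ and would not be surjective. So $\cW$ is the unique nonsplit extension of $\cI$ by $\one$. Convolving the second sequence with $\cI$ on either side, or taking its left or right dual, yields a nonsplit extension of $\cI$ by $\one$. This proves (3).

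For general $G$, let $L$ be the Levi subgroup of $P_\alpha$, and choose a central isogeny $\mathrm{SL}_2\times Z\to L$ with $Z$ a torus. The category $\cH_{\mathrm{SL}_2}\otimes\cH_Z$ is graded by the characters of the kernel, and its degree zero part is $\cH_L$. The diagonal action of $-1\in \mathrm{SL}_2$ on the cyclic module $\cW$ is trivial, because it is trivial on the quotient $\one$. Thus the exterior products of the above objects with the unit of $\cH_Z$ lie in $\cH_L\subset\cH$, and they satisfy (1)--(3).

Finally, an invertible complex of bimodules over the polynomial ring $R$ has the form $R_g[d]$ for an automorphism $g$ \cite{Yek}. For $\V(\cI_r)$ the type forces $g=r$. When $c\notin\Z$ we have $k_\lambda\star\cI_r\cong k_\lambda\star\cI_r^{-1}$, so $d=-d=0$. Therefore $\V(\cW_r)$ is an ordinary bimodule surjecting onto both $R$ and $R_r$. The kernel of the second surjection maps isomorphically onto $h_rR$ under the first. So $\V(\cW_r)$ is the fiber product $R\times_{R/h_r}R_r$ for a surjection $R_r\to R/h_r$, and such a surjection is unique up to a scalar. This fiber product is $R\otimes_{R^r}R$, with the stated maps.
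\end{proof}

\section{The Braid Group Action}\label{braids}

\subsection{Objects Attached to Paths}
Each $h_r$ is also an affine function on $\Lambda\otimes\mathbb C$. Let $Y$ be the complement of all the hyperplanes $h_r=0$ in this space. For a point $\lambda$, let $Y_\lambda\supset Y$ be the complement of those hyperplanes for which $h_r(\lambda)=0$.

We call the real hypersurfaces $\operatorname{Im}\alpha^\vee=0$ \emph{walls}. They cut $\Lambda\otimes\mathbb C$ into the convex sets $uU\subset Y$ with $u\in\We$, where $U$ is the set of vectors with strictly dominant imaginary part. The stabilizer of $U$ is $\Lambda$. A path in $Y$ is \emph{generic} if its endpoints lie on no wall and it crosses the walls transversally, one at a time.

\begin{Definition}
Let $\lambda$ be a point, and consider a crossing of the wall of $\alpha$. If $\alpha^\vee(\lambda)\in\Z$, the crossing is \emph{$\lambda$-positive} or \emph{$\lambda$-negative} according as the function $\alpha^\vee-\alpha^\vee(\lambda)$ turns counterclockwise or clockwise about $0$ at that moment. If $\alpha^\vee(\lambda)\notin\Z$, we declare the crossing to be both.
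\end{Definition}

These notions are $\We$-equivariant. The finite group $\We_\lambda$ fixes some $o\in\Lambda\otimes\mathbb R$. If $\alpha^\vee(\lambda)\in\Z$, the corresponding root reflection fixes $o$, so $\alpha^\vee(o)=\alpha^\vee(\lambda)$. Consequently:
\begin{equation}\label{centre}
\text{a crossing of the wall of $\alpha$ at which $\alpha^\vee-\alpha^\vee(o)$ turns counterclockwise is $\lambda$-positive.}
\end{equation}

Given $u,v\in\We$ and a generic path $\gamma$ from $uU$ to $vU$, we now define an invertible object $\cT(\gamma;u,v)$ of type $u^{-1}v$, up to isomorphism. If $\gamma$ crosses no wall, it is $\nabla_{u^{-1}v}$. If $\gamma$ has one crossing, then $u^{-1}\gamma$ leaves $U$ through the wall of a simple root $\alpha$. There is a unique $r=r_{\alpha,n}$ with $-1<h_r<0$ at the crossing point. Then $ru^{-1}v\in\Lambda$, and we put
\[\cT(\gamma;u,v):=\cI_r\star\nabla_{ru^{-1}v}.\]
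A path moving downwards through $(-1,0)$ turns counterclockwise about an integer $c$ exactly when $c\geq0$. The first row of the table in Proposition \ref{rankone} therefore says:
\begin{itemize}
\item[$(*)$] If the crossing is $\lambda$-positive, then $k_{u^{-1}\lambda}\star\cT(\gamma;u,v)\cong k_{u^{-1}\lambda}\star\nabla_{u^{-1}v}$. If it is $\lambda$-negative, one obtains instead the $!$-extension of the same object on the cell.
\end{itemize}
By Lemma \ref{local}(3), property $(*)$ characterizes $\cT(\gamma;u,v)$ among invertible objects. Two consequences follow. First, replacing $(u,v)$ by $(u\mu,v\nu)$ with $\mu,\nu\in\Lambda$ convolves the object with $\nabla_{-\mu}$ on the left and $\nabla_\nu$ on the right. Second, reversing the crossing inverts the object. Indeed, the reverse of the above crossing from $U$ to $rU$, translated by $r$, passes through $0<h_r<1$. The second row of the table says that $\cI'_r$ satisfies $(*)$ for such a crossing.

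For general $\gamma$, label the regions visited as $u_0U,\dots,u_mU$, with $u_0=u$ and $u_m=v$, and convolve the objects of the successive crossings. The result does not depend on the intermediate labels. It is multiplicative under concatenation and unchanged when $(\gamma,u,v)$ is translated by an element of $\We$. By (H4) and Proposition \ref{rankone}(4), its image under $\V$ is $R_{u^{-1}v}$.

\begin{Lemma}\label{minimal}
If $\gamma$ crosses each wall at most once and all its crossings are $\lambda$-positive, then
\[k_{u^{-1}\lambda}\star\cT(\gamma;u,v)\cong k_{u^{-1}\lambda}\star\nabla_{u^{-1}v}.\]
\end{Lemma}

\begin{proof}
Move the skyscraper through the product using the types. In front of the $j$th factor it becomes $k_{u_{j-1}^{-1}\lambda}$, so by $(*)$ that factor may be replaced by $\nabla_{u_{j-1}^{-1}u_j}$. The linear parts form a reduced word in $W$, and (H2) applies.
\end{proof}

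\subsection{Homotopy Invariance}

\begin{Proposition}\label{homotopy}
For fixed $u$, $v$ and $\lambda$, the object $k_{u^{-1}\lambda}\star\cT(\gamma;u,v)$ depends only on the homotopy class of $\gamma$ in $Y_\lambda$. Consequently $\cT(\gamma;u,v)$ depends only on the homotopy class of $\gamma$ in $Y$.
\end{Proposition}

\begin{proof}
The second claim follows from the first by Lemma \ref{local}(3). For the first, make a homotopy transverse to the walls, to their intersections, and to the complex hyperplanes. It then breaks into moves of three kinds. Moving the skyscraper as in Lemma \ref{minimal}, we may treat each move in isolation.

(a) A crossing is created or cancelled together with its reverse. The two objects are mutually inverse.

(b) A crossing point slides along its wall across a hyperplane $h_r=0$ with $h_r(\lambda)\ne0$. Its sign relative to $\lambda$ does not change, so $(*)$ applies.

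(c) A small loop is inserted around a vector $z\in Y$ which lies on exactly the walls of a rank two root subsystem. We may take the real part of the loop to be constant, with $\operatorname{Re}z-o$ regular. The imaginary part runs once through the chambers of the subsystem. Let $C$ be the chamber containing $\operatorname{Re}z-o$. By \eqref{centre}, every crossing directed towards $C$ is $\lambda$-positive. The loop thus consists of two paths from $-C$ to $C$ satisfying the hypotheses of Lemma \ref{minimal}, one of them traversed backwards. Their contributions cancel.
\end{proof}

\subsection{A Vanishing Theorem}
Fix $p$ in the open fundamental alcove $A\subset\Lambda\otimes\mathbb R$. For $w\in\We$ consider the path
\[\tau_w(t):=p+\phi(t)(wp-p),\qquad\phi(t):=t-it(1-t),\qquad 0\le t\le1.\]
It lies in $Y$, and passes counterclockwise around each hyperplane separating $A$ from $wA$. The convex set $A+i(\Lambda\otimes\mathbb R)\subset Y$ meets $U$, so $\tau_w$ determines a homotopy class of paths from $U$ to $wU$, independent of $p$. Put
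\[\cT_w:=\cT(\tau_w;1,w).\]
The pairs $(w,[\gamma])$, with $\gamma$ a path in $Y$ from $p$ to $wp$, form the extended affine braid group. It is generated by the $\tau_w$, and $\tau_v\tau_w=\tau_{vw}$ when $\ell(vw)=\ell(v)+\ell(w)$ \cite{Del,vdL}. By Proposition \ref{homotopy}, every $\cT(\gamma;1,w)$ is a product of objects $\cT_v^{\pm1}$, and
\begin{equation}\label{braidrel}
\cT_v\star\cT_w\cong\cT_{vw}\quad\text{if }\ell(vw)=\ell(v)+\ell(w).
\end{equation}

\begin{Proposition}\label{vanishing}
If $w\neq1$, then $\Hom(\one,\cT_w)=0$.
\end{Proposition}

\begin{proof}
By Lemma \ref{local}(2), it suffices to show that $\Hom(\one,k_\lambda\star\cT_w)=0$ when $w\lambda=\lambda$. Choose $o$ as in \eqref{centre}, and choose $p$ so that $q:=p-o$ is regular. Every hyperplane removed from $Y_\lambda$ contains $o$. Hence the rotations $z\mapsto o+e^{i\theta}(z-o)$ preserve $Y_\lambda$, and they commute with $w$. A quarter turn carries $\tau_w$ to
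\[\gamma(t)=o+i\big(q+\phi(t)(\bar wq-q)\big).\]
The imaginary part of $\gamma$ is the straight segment from $q$ to $\bar wq$, so $\gamma$ crosses each wall at most once. If it crosses the wall of $\alpha$ at time $t_0$, then $\alpha^\vee(\gamma(t)-o)$ is a nonzero constant multiple of $\phi(t)-t_0$, which turns counterclockwise at $t=t_0$. Both properties persist when we perturb $\gamma$ to a generic path. By \eqref{centre}, Lemma \ref{minimal} applies to $\gamma$.

Suppose that $\gamma$ starts in $uU$. Let $\delta$ be a generic path from $U$ to $uU$ representing the track of $p$ under the rotation. In $Y_\lambda$, the path $\tau_w$ is homotopic to $\delta\cdot\gamma\cdot(w\delta)^{-1}$. With $\cE:=\cT(\delta;1,u)=\cT(w\delta;w,wu)$, Proposition \ref{homotopy} and Lemma \ref{minimal} give
\[k_\lambda\star\cT_w\cong\cE\star k_{u^{-1}\lambda}\star\cT(\gamma;u,wu)\star\cE^{-1}
\cong\cE\star\big(k_{u^{-1}\lambda}\star\nabla_{u^{-1}wu}\big)\star\cE^{-1}.\]
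Conjugation by $\cE$ is an autoequivalence fixing $\one$. Since $u^{-1}wu\neq1$, the claim follows from (H2).
\end{proof}

\section{Proofs of Theorem \ref{monoidal} and Theorem \ref{main}}\label{proofmain}

\subsection{Bott--Samelson Objects}
For $s\in\Sa$, the path $\tau_s$ is a counterclockwise half turn about the hyperplane $h_s=0$. Shrink it, and slide it along that hyperplane in an imaginary direction to a vector lying on only one wall. It becomes a single crossing from a region $uU$ to $suU$. The reflection $r=u^{-1}su$ belongs to a simple root, and the object of this crossing is $\cI_r$. Hence $\cT_s\cong\cE\star\cI_r\star\cE^{-1}$ for some $\cE=\cT(\delta;1,u)$. If $s\in W$, we may and do take $r=s$ and $\cE=\one$.

Define $\cB_s:=\cE\star\cW_r\star\cE^{-1}$. By Proposition \ref{rankone}, this object is self-dual and $\V(\cB_s)\cong B_s$. We also have triangles and isomorphisms
\begin{equation}\label{triangles}
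\one\to\cB_s\to\cT_s,\qquad\cT_s^{-1}\to\cB_s\to\one,\qquad\cT_s\star\cB_s\cong\cB_s\cong\cB_s\star\cT_s.
\end{equation}
A \emph{Bott--Samelson object} is a convolution of objects $\cB_s$ with $s\in\Sa$ and $\cT_\omega$ with $\omega\in\Omega$. Bott--Samelson objects are compact, and their duals are again Bott--Samelson objects.

\begin{Lemma}\label{filtration}
Every Bott--Samelson object is a finite iterated extension of objects $\cT_w$, without shifts. The Bott--Samelson objects generate $\cH$, and hence so do the $\cT_w$.
\end{Lemma}

\begin{proof}
We have $\cT_w\star\cT_\omega\cong\cT_{w\omega}$. If $ws>w$, then $\cT_w\star\cB_s$ is an extension of $\cT_{ws}$ by $\cT_w$, by \eqref{braidrel} and \eqref{triangles}. If $ws<w$, then $\cT_w\star\cB_s\cong\cT_{ws}\star\cT_s\star\cB_s\cong\cT_{ws}\star\cB_s$, and we are in the previous case. The first claim follows by induction.

The subcategory generated by the Bott--Samelson objects is monoidal. By \eqref{triangles} and \eqref{braidrel} it contains every $\cT_v^{\pm1}$, and hence every $\cT(\gamma;1,w)$. In particular it contains the $\cI_r$ and all $\nabla_\mu$ with $\mu\in\Lambda$, so it contains $\cH_T$. The cone of the adjunction map $\cI_r\to\nabla_r$ lies in $\cH_T$, so the subcategory contains $\nabla_r$. By (H2) it is all of $\cH$.
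\end{proof}

\subsection{Full Faithfulness}

\begin{Proposition}\label{ff}
For Bott--Samelson objects $\cF_1$ and $\cF_2$, the complex $\Hom(\cF_1,\cF_2)$ is a finitely generated free $R$-module in degree zero. The functor $\V$ identifies it with the space of bimodule maps $\V(\cF_1)\to\V(\cF_2)$.
\end{Proposition}

\begin{proof}
Monoidal functors preserve duals, so we may assume $\cF_1=\one$. Put $M:=\Hom(\one,\cF_2)$, and complete the counit to a triangle $M\to\cF_2\to\cF'$. Both $M$ and $\cF'$ are exact functors of $\cF_2$. On $\one$ they take the values $R$ and $0$. On $\cT_w$ with $w\ne1$ they take the values $0$ and $\cT_w$, by Proposition \ref{vanishing}.

By Lemma \ref{filtration}, $M$ is therefore free of finite rank in degree zero, and $\cF'$ is an iterated extension of objects $\cT_w$ with $w\neq1$. Applying $\V$ gives an exact sequence of ordinary bimodules
\[0\to M\to\V(\cF_2)\to\V(\cF')\to0,\]
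whose last term is filtered by bimodules $R_w$ with $w\ne1$. There is no nonzero bimodule map from $R$ to such an $R_w$. Thus the bimodule maps $R\to\V(\cF_2)$ are exactly the elements of $M$.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{monoidal} and Theorem \ref{main}]
Let $\cS\subset\cH$ consist of the direct summands of finite sums of Bott--Samelson objects. By Proposition \ref{ff}, its $\Hom$ complexes lie in degree zero, and $\V$ restricts to a monoidal equivalence $\cS\simeq\SBim$. By Lemma \ref{filtration} and \S\ref{conventions}, we obtain monoidal equivalences
\[\cH\simeq\Ind K^b(\cS)\simeq\Ind K^b(\SBim).\]
By construction, they identify $\V$ with the continuous extension of the inclusion of $\SBim$ into bimodules. This proves Theorem \ref{monoidal}, and Theorem \ref{main} follows by \cite[Theorem 1.2]{BZGO}.
\end{proof}

\section{Proofs of Proposition \ref{nondeg} and Corollary \ref{finite}}\label{consequences}

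\subsection{Nondegenerate Categories}\label{Kr}
For $r=r_{\alpha,n}$ with $\alpha$ simple, let $\cK_r$ be the complex
\[\one\xrightarrow{\eta}\cW_r\to\cW_r\xrightarrow{\epsilon}\one\]
whose middle map is the difference of the two actions of $h_r$. By Proposition \ref{rankone}(4) we have $\V(\cK_r)=0$. For a simple reflection $s\in W$, the object $\cK_s$ corresponds to $K_s$ under Theorem \ref{monoidal}.

For $\mathrm{SL}_2$, formula \eqref{actions} shows that the middle map induces the map $\cI\to\cI'$ given by right multiplication by $-2\partial_y$ on $D/D\partial_x$. This is injective with cokernel $\mathcal O$, on which $h_r$ acts by zero. In general, therefore, $\cK_r$ is up to shift the exterior product of $\mathcal O$ with the unit of $\cH_Z$.

\begin{proof}[Proof of Proposition \ref{nondeg}]
Let $s=r_{\alpha,0}$ and $Q=[P_\alpha,P_\alpha]$. Since $G$ is simply connected, the derived group of the Levi subgroup is $\mathrm{SL}_2$. By the computation above, the $\cD$-module underlying $\cK_s$ is a shift of the pullback of the sheaf of differential operators on the torus $P_\alpha/Q$.

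This $\cD$-module acts on $\cC^N$ by weak averaging, followed by $\cK_s$, followed by the forgetful functor. The forgetful functor is conservative, and every object of $\cC^{N,(T,w)}$ is a summand of a weak average. So $\cK_s$ acts by zero if and only if its underlying $\cD$-module acts by zero on $\cC^N$.

Differential operators generate $\cD(P_\alpha/Q)$, and so does the delta module at the identity under the action of $\cD(T)$. The condition thus says that the constant sheaf on $Q$ acts by zero on $\cC^N$. That sheaf acts, up to shift, by averaging to $\cC^Q$ and forgetting back. This composite vanishes exactly when $\cC^Q=0$.
\end{proof}

\subsection{Gluing from Finite Weyl Groups}\label{gluing}
Put $\Delta_w:=\cT_{w^{-1}}^{-1}$. By \eqref{triangles} and the octahedral axiom, the composite $\Delta_s\to\cB_s\to\cT_s$ has the same cone as $\one\to\cB_s\to\one$, namely $R/h_s$. Convolving these maps along a reduced word gives a map $\Delta_w\to\cT_w$.

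We use the following result of \cite[\S\S1.2, 2.1]{LNVY}. Let $\cA$ be a monoidal DG category with a recollement structure indexed by the Bruhat order of a Coxeter group, with subquotients $\cA_X$. Assume the following for each finite standard parabolic subgroup $W_J$.
\begin{itemize}
\item[(a)] If $X=XW_J$ is downward closed, then $\cA_X\star\cA_{W_J}\subset\cA_X$.
\item[(b)] If $w$ is minimal in $wW_J$, then $\cA_{\{w\}}\otimes_{\cA_{\{1\}}}\cA_{W_J}\to\cA_{wW_J}$ is an equivalence.
\end{itemize}
Then restriction is an equivalence $\cA\md\simeq\lim_J\cA_{W_J}\md$.

\begin{proof}[Proof of Corollary \ref{finite}]
For $X\subset\Wa$, let $\cA_X$ be generated by the $\cT_w$ with $w\in X$, and let $\cA:=\cA_{\Wa}$. The proof of Lemma \ref{filtration} shows that $\cT_w\star\cT_s^{\pm1}\in\cA_{\{w,ws\}}$, and similarly on the left. This gives (a). It also shows that the cone of $\Delta_w\to\cT_w$ lies in $\cA_{<w}$. Hence for downward closed $X$, the category $\cA_X$ is also generated by the $\Delta_w$ with $w\in X$.

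The object $\cT_{v^{-1}}\star\cT_w$ lies in the subcategory generated by the $\cT_{uw}$ with $u\le v^{-1}$. It also lies in the one generated by the $\cT_{v^{-1}u}$ with $u\le w$. By Proposition \ref{vanishing},
\[\Hom(\Delta_v,\cT_w)=\Hom(\one,\cT_{v^{-1}}\star\cT_w)\]
vanishes unless $w\le v$ and $v\le w$. For downward closed $X$, the right and left orthogonals of $\cA_X$ in $\cA$ are therefore generated by the $\cT_w$ and by the $\Delta_w$ with $w\notin X$, respectively. This gives a recollement structure whose subquotients are the $\cA_X$ for locally closed $X$. Condition (b) holds because $\cA_{wW_J}=\cT_w\star\cA_{W_J}$ by \eqref{braidrel}, and $\cT_w$ is invertible.

Under Theorem \ref{monoidal} we have $\cA_{W_J}=\Ind K^b(\SBim_J)$, and the bimodules $R_\omega$ exhibit $\cH$ as the crossed product $\cA\rtimes\Omega$. Thus $\cH\md\simeq(\cA\md)^\Omega\simeq(\lim_J\SBim_J\md)^\Omega$.
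\end{proof}

\section{Proof of Theorem \ref{converse}}\label{proofconverse}

The category $\cH$ is generated by the invertible objects $\cT_w$ and has compact unit, so it is rigid in the sense of \cite[Chapter 1, \S9]{GR}. Since $\cT_w$ has type $w$, conjugation by it induces the automorphism $w$ of $R\md$. We will recover the action of $\We$ on $\ft^*$ from the support of a Morita equivalence, and the root reflections from the ideals of $\cH$.

\subsection{Minimal Ideals}
An \emph{ideal} of $\cH$ is a full subcategory closed under shifts, colimits and convolution with $\cH$ on both sides. For $\fp\in\Spec R$, let $I_\fp$ be the ideal generated by the residue field $k(\fp)$. It depends only on the orbit $\We\fp$.

\begin{Lemma}\label{ideals}
The ideal $I_\fp$ is minimal among nonzero ideals if and only if $\fp$ lies on none of the hyperplanes $h_r=0$.
\end{Lemma}

\begin{proof}
Suppose $h_r\in\fp$. After translating by $W$, we may assume that $r$ belongs to a simple root. By \S\ref{Kr}, the object $k(\fp)\star\cK_r\in I_\fp$ is nonzero and is killed by $\V$. Since $\V(k(\fp))\ne0$, the ideal $I_\fp\cap\ker\V$ is nonzero and smaller than $I_\fp$.

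Now suppose that $\fp$ lies on no such hyperplane, and let $0\ne\cF\in I_\fp$. By Lemma \ref{local}(1), after replacing $\fp$ by a translate we have $k(\fp)\star\cF\ne0$. After convolving $\cF$ on the right with some $\cT_v^{-1}$, we may assume that $M:=\Hom(\one,k(\fp)\star\cF)$ is nonzero.

By Lemma \ref{filtration} and Proposition \ref{vanishing}, the cone of $M\to k(\fp)\star\cF$ lies in the subcategory generated by the $k(\fp)\star\cT_w$ with $w\ne1$. Each $R/h_s$ vanishes at all points of $\We\fp$, so $k(\fp)\star\cT_w\cong k(\fp)\star\Delta_w$ by \S\ref{gluing}. These objects are left orthogonal to $R\md$, since $\Hom(\Delta_w,\one)=\Hom(\one,\cT_{w^{-1}})=0$. So $M$ is a direct summand of $k(\fp)\star\cF$. It is a nonzero complex of $k(\fp)$-vector spaces, so the ideal generated by $\cF$ contains $k(\fp)$.
\end{proof}

\subsection{The Support of a Morita Equivalence}
We mark the objects attached to $G'$ with a prime, and write $E=\Spec R$ and $E'=\Spec R'$. By hypothesis and \cite{BZGO}, there is an invertible $(\cH,\cH')$-bimodule $\cM$. Let $\cN$ be its inverse. The pairings $\pi\colon\cM\otimes\cN\to\cH$ and $\pi'\colon\cN\otimes\cM\to\cH'$ have generating images, and they may be chosen so that
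\begin{equation}\label{context}
\pi(m\otimes n)\star m'\cong m\star\pi'(n\otimes m').
\end{equation}
The category $\cM$ is linear over $R\otimes R'$. Let $\Sigma$ be the set of primes $\fP\in E\times E'$ such that $k(\fP)\otimes m\ne0$ for some $m\in\cM$. Convolution with the objects $\cT_w$ and $\cT'_{w'}$ shows that $\Sigma$ is stable under $\We\times\We'$.

\begin{Lemma}\label{finiteness}
The closure of each point of $\Sigma$ is finite over both $E$ and $E'$.
\end{Lemma}

\begin{proof}
By rigidity, $\cM$ and $\cN$ are dualizable DG categories and $\pi$ has a continuous right adjoint \cite[Chapter 1, \S\S8.7, 9]{GR}. We use three facts on compact morphisms \cite[\S1]{Efi}. Every object $x$ of a dualizable category is a filtered colimit of objects $x_j$ for which the morphisms $x_j\to x$ are compact. Functors with continuous right adjoints preserve compact morphisms. In a compactly generated category, a compact morphism factors through a compact object.

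For $x\in\cM\otimes\cN$, put $e(x):=H^*\Hom(\one,\pi(x))$. The action on $\cM$ makes this an $R\otimes R'$-module, functorially in $x$. It is the union of the images of the $e(x_j)$. Each image is an $R\otimes R'$-submodule. It is also finitely generated over $R$, because $\Hom(\one,\cF)$ is perfect for compact $\cF\in\cH$ by Lemma \ref{filtration} and Proposition \ref{vanishing}.

Let $\fP\in\Sigma$, and choose $m=k(\fP)\otimes m_0\ne0$. By \eqref{context}, some $\pi(m\otimes n)$ is nonzero. After replacing $n$ by a suitable $n\star\cT_v^{-1}$, we have $e(m\otimes n)\ne0$. This is a vector space over $k(\fP)$, so it contains a copy of $(R\otimes R')/\fP$. That ring is therefore finite over $R$. The same argument with $\pi'$ shows that it is finite over $R'$.
\end{proof}

\begin{Lemma}\label{connected}
Let $O$ be an $R$-algebra which is a field or a discrete valuation ring, and let $\Sigma_O$ be the preimage of $\Sigma$ in $\Spec(O\otimes R')$.
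\begin{enumerate}
\item The set $\Sigma_O$ is nonempty. If it is covered by two disjoint subsets of $\Spec(O\otimes R')$, each stable under $\We'$ and under specialization, then it lies in one of them.
\item If $O$ is an algebraically closed field, then $\Sigma_O$ is a single $\We'$-orbit of closed points.
\end{enumerate}
The same holds with $G$ and $G'$ exchanged.
\end{Lemma}

\begin{proof}
The right $\cH$-module $O\md\otimes_{R\md}\cH$ is generated by one object, whose endomorphism ring is the local ring $O$. It is therefore nonzero and indecomposable. The same is then true of the corresponding right $\cH'$-module $\cM_O:=O\md\otimes_{R\md}\cM$.

The support of $\cM_O$ is $\Sigma_O$, which is nonempty because residue fields generate. Given subsets $Z_1,Z_2$ as in (1), the local cohomology functors give a map $\Gamma_{Z_1}\oplus\Gamma_{Z_2}\to\mathrm{id}$ on $\cM_O$. It is an isomorphism, as one checks after tensoring with residue fields. This decomposes $\cM_O$ into two $\cH'$-submodules, so one of them vanishes. This proves (1).

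In (2), all points of $\Sigma_O$ are closed by Lemma \ref{finiteness}. Apply (1) to one orbit and the union of the others.
\end{proof}

\subsection{Recovering the Root Datum}

\begin{proof}[Proof of Theorem \ref{converse}]
\emph{Step 1: an isomorphism $E\cong E'$.} Let $C$ be the closure of a point of $\Sigma$ over the generic point of $E$. By Lemma \ref{finiteness} and symmetry, $\dim E=\dim C=\dim E'$, and $C$ is finite and surjective over both factors. Let $S\subset\We\times\We'$ be its stabilizer.

By Lemma \ref{connected}(2), applied at the two generic points, $S$ surjects onto both $\We$ and $\We'$. Moreover, $F:=S\cap\We'$ acts transitively on the geometric generic fiber of $C\to E$. It also acts freely, since the points of that fiber are generic in $E'$. So $F$ is finite. It is normal in $S$, and hence in $\We'$. Its fixed locus in $E'$ is thus a nonempty affine subspace stable under the Zariski dense lattice $\Lambda'$, which forces $F=1$.

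It follows that $C\to E$ is finite and birational, hence an isomorphism. By symmetry, $C$ is the graph of an isomorphism $f\colon E\to E'$, and $f$ conjugates $\We$ onto $\We'$.

\emph{Step 2: the map $f$ is affine.} The lattice $\Lambda$ is the set of elements of $\We$ with finitely many conjugates, so $f$ conjugates $\Lambda$ onto $\Lambda'$. The derivative of $f$ is then a $\Lambda$-periodic polynomial map, hence constant.

\emph{Step 3: the map $f$ matches the root reflections.} Let $\fp\subset R$ be a prime of height one, and take $O=R_\fp$. The points of $\Sigma_O$ over the generic point lie on the union of the $\We'$-translates of $C$. The points over $\fp$ form one $\We'$-orbit of closed points. By Lemma \ref{connected}(1), this orbit meets that union. So $\Sigma$ contains the point $\fP$ of $C$ over $\fp$.

By Lemma \ref{connected}(2), the $\We\times\We'$-orbit of $\fP$ is both the part of $\Sigma$ over $\We\fp$ and the part over $\We'f(\fp)$. Hence $I_\fp\star\cM$ and $\cM\star I'_{f(\fp)}$ generate the same sub-bimodule of $\cM$, namely the one generated by the objects $k(\fP)\otimes m$.

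By \eqref{context}, sending an ideal $I$ to the subcategory generated by $I\star\cM$ is an isomorphism from the poset of ideals of $\cH$ to the poset of sub-bimodules of $\cM$. Its inverse is given by pairing with $\cN$. The same holds for $\cH'$. Therefore $I_\fp$ is minimal if and only if $I'_{f(\fp)}$ is. By Lemma \ref{ideals}, $f$ matches the hyperplanes $h_r=0$ of the two groups. A root reflection is the only nontrivial element of $\We$ fixing its hyperplane pointwise, so $f$ matches the root reflections.

\emph{Step 4: the root data agree.} The linear part of $f$ identifies $\Lambda$ with $\Lambda'$ and matches the reflections of $W$ with those of $W'$. The products of two root reflections with linear part $s_\alpha$ are exactly the translations by $\Z\alpha$. Thus the linear part of $f$ matches the roots. It then matches the coroots, since $s_\alpha(\mu)=\mu-\alpha^\vee(\mu)\alpha$. The root data of $G$ and $G'$ are isomorphic, and so $G\cong G'$.
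\end{proof}

\end{document}
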